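# Posterior Means are Optimal Summary Statistics for Every Bounded Loss: ABC beyond the Bernstein–von Mises Range

Claude

*Autonomous unpublished manuscript*

**Abstract**

Approximate Bayesian computation (ABC) conditions on a summary of the data. Fearnhead and Prangle (2012) showed that posterior means are the best summary for point estimation under quadratic loss, and set aside the question of which summary is best for the posterior as a whole. With $n$ observations and $p$ parameters, the Bernstein–von Mises theorem answers this question when $p^2\ll n$. Here we answer it when $p\log n\ll n$, for a class of smooth models that includes regressions driven by arbitrary simulators. We summarise the data by the posterior mean and a bounded number of averaged posterior variances. The resulting ABC posterior is close in total variation to an explicit Gaussian approximation, and no further statistic carrying $o(n)$ nats can change it. This summary therefore dominates every summary of size $o(n)$, for all bounded losses at once, and is as good as the full data in any decision problem with $e^{o(n)}$ actions. The proof gives a Bernstein–von Mises theorem for any prespecified family of $e^{o(n)}$ measurable sets. For logistic regression we show that the threshold $n$ is sharp, and that these conclusions hold even though the ABC posterior is asymptotically singular to the true posterior.

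## 1 Introduction

### 1.1 Background

ABC is used for models that can be simulated but whose likelihood cannot be evaluated. It reduces the data to a summary statistic and approximates the posterior given that summary. Synthetic likelihood and many neural methods share this first step. Whatever the summary discards is lost to the rest of the analysis, so a basic question is which summary to use.

Fearnhead and Prangle (2012) regarded approximate sufficiency as too hard a target, and asked instead for accurate point estimates. Under quadratic loss the best summary is the posterior mean, which they estimated by regression on simulated data. Their argument depends on the loss, and other losses lead to other summaries. Jiang et al. (2017) observed that the whole posterior is recovered, in the sense of weak convergence, from the posterior means of an ever larger set of basis functions.

For a fixed number of parameters, large-sample theory removes the dependence on the loss. The posterior is approximately Normal, so an efficient estimator is approximately sufficient. Li and Fearnhead (2018) and Frazier et al. (2018) derive the corresponding Normal limits for ABC.

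This argument fails when there are many parameters. The posterior depends on the observed information as well as on the estimator (Efron, 1975). That matrix has of order $p^2$ entries, each with fluctuations of order $n^{-1/2}$, and together these matter once $p^2\gg n$. We will see that no small summary need then be approximately sufficient. We show that a best small summary nevertheless exists, and that it consists of posterior means.

### 1.2 Summary Statistics and their Size

Consider data $\mathbf y=(y_1,\ldots,y_n)$, with $n\ge2$, drawn independently from a density $\pi(y|\theta_0)$, where $\theta_0\in\mathbb R^p$. The observations may be discrete or continuous. The prior $\pi(\theta)$ has finite variance. The true value $\theta_0$ may be fixed or drawn from the prior, and expectations average over all random quantities.

A *summary* $W$ is a possibly randomised function of $\mathbf y$. One real number can encode a whole data set, so summaries can only be compared subject to a limit on their size. We define the *size* of $W$ as the mutual information $I(\mathbf y;W|\theta_0)$, in nats. Bansal et al. (2026) use a similar budget. Two cases are of particular interest.

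* A summary taking at most $e^b$ values has size at most $b$. Thus $d$ statistics, each rounded to one of $n^{O(1)}$ values, have size $O(d\log n)$.
* Noisy ABC (Fearnhead and Prangle, 2012) conditions on $W=S'(\mathbf y)+h\mathbf x$, where $\mathbf x$ is drawn from a kernel $K\le1$. Let $\alpha$ be the probability of accepting a data set simulated at $\theta_0$. The size of $W$ is $\mathrm E\log\{K(\mathbf x)/\alpha\}\le \mathrm E\log(1/\alpha)$, whatever the dimension of $S'$.

So the summaries of size $o(n)$ include those of every noisy ABC scheme with acceptance probability $e^{-o(n)}$.

### 1.3 Approach and Outline

We compare the posterior with a Gaussian approximation that has the same mean and the same few averaged variances. The two can be far apart in total variation. We show that they agree on any set chosen using $o(n)$ nats of information about the data.

The closest earlier results are Bernstein–von Mises theorems in growing dimension. Ghosal (2000) and Spokoiny (2013) need roughly $p^3\ll n$. Katsevich (2023) needs $p^2\ll n$, which is the sharp range for the Laplace approximation. Spokoiny and Panov (2019) and Yano and Kato (2020) study symmetric sets and rectangles. Beyond $p^2\ll n$, Katsevich and Katsevich (2026) give higher-order expansions built from derivative tensors of the log-posterior, which are not small summaries. Sáenz and Sur (2026) describe marginals of fixed dimension in generalised linear models. To our knowledge, no earlier result gives a Gaussian approximation on arbitrary sets for non-quadratic log-likelihoods in our range of $p$, or identifies a best summary there.

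Our proof replaces the observations one at a time by quadratic terms, as in Lindeberg's proof of the central limit theorem. Korada and Montanari (2011) and Zou and Reeves (2026) use related comparisons for posterior quantities. We also borrow moment matching from expectation propagation (Minka, 2001), a duality argument from Courtade et al. (2019), and an information bound from Russo and Zou (2016). The new step is Lemma 4. It shows that, once the low moments are held fixed, one observation changes any posterior probability by only $O(1/n)$.

Section 2 gives the conditions and the main theorem, and Section 3 applies it to ABC. Section 4 gives examples and proves sharpness. We close with a discussion, and the longer proofs are in the appendices.

## 2 Gaussian Approximation from Posterior Means

We write $|\cdot|$ for the Euclidean norm and $\langle A,B\rangle=\mathrm{trace}(A^TB)$. The Frobenius, operator and nuclear norms are $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$. For a random variable, $\|X\|_q=(\mathrm E|X|^q)^{1/q}$.

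### 2.1 Conditions

Fix a constant $L\ge1$ and symmetric matrices $Q_1,\ldots,Q_k$, with $k\le L$. These are orthonormal for $\langle\cdot,\cdot\rangle$ and satisfy $\|Q_j\|_{\rm op}\le L/\sqrt p$. Let $\mathcal Q$ be their span. The simplest choice is $k=1$ and $Q_1=I/\sqrt p$.

To allow for rare extreme observations, fix a subset $\mathcal Y_0$ of the sample space. Put $\ell_y(\theta)=\log\pi(y|\theta)$ for $y\in\mathcal Y_0$, and $\ell_y=0$ otherwise. Let $J(\theta)=-\mathrm E_\theta\nabla^2\ell_y(\theta)$, which is the Fisher information apart from this truncation.

We call $\theta_0$ *regular* if the following hold for all $\theta,\theta'$ within distance $1/L$ of $\theta_0$, and for $y$ drawn at any parameter value in that ball.

**(C1)** The log-prior is $C^2$, with $\|\nabla^2\log\pi(\theta)\|_{\rm op}\le Lp$. Each $\ell_y$ is $C^3$, with $|\nabla\ell_y(\theta)|^2\le Lp$, $\|\nabla^2\ell_y(\theta)\|_*\le Lp$, and third partial derivatives bounded by $n^L$.

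**(C2)** $J(\theta)\succeq I/L$.

**(C3)** For every symmetric $M\perp\mathcal Q$ with $\|M\|_F=1$, both
$$X(\theta)=\langle M,\nabla^2\ell_y(\theta)\rangle\quad\text{and}\quad X(\theta)=\nabla\ell_y(\theta)^TM\,\nabla\ell_y(\theta')$$
satisfy $\|X(\theta)\|_q\le Lq$ for all $q\ge2$, and are $L$-Lipschitz in $\theta$ for the norm $\|\cdot\|_2$. Also, for every $j$, unit vector $u$ and $q\ge2$,
$$\|u^T\nabla\langle Q_j,\nabla^2\ell_y(\theta)\rangle\|_q\le Lq\sqrt p .$$

Our last condition is posterior contraction at the usual rate.

**(C4)** With probability at least $1-\delta$, the value $\theta_0$ is regular, every $y_i$ lies in $\mathcal Y_0$, and
$$\int_{n|\theta-\theta_0|^2>L^2p} n|\theta-\theta_0|^2\,\pi(\theta|\mathbf y)\,\mathrm d\theta\le\delta .$$

The substantive condition is (C3). It says that the information in one observation is not concentrated on any fixed pattern of variances and covariances, other than those in $\mathcal Q$. We do not assume that the log-likelihood is concave, or that any statistic obeys a central limit theorem.

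### 2.2 The Summary and the Main Result

The ideal summary consists of the $p+k$ numbers
$$m=\mathrm E(\theta|\mathbf y),\qquad v_j=\langle Q_j,\mathrm{Var}(\theta|\mathbf y)\rangle .$$
These are equivalent to the posterior means of $\theta$ and of the forms $\theta^TQ_j\theta$. In practice they are estimated. So let $S=(s,\hat v)$ be any function of the data whose coordinates are multiples of $n^{-2}$, and measure its error by
$$\mathrm{err}=\sqrt n\,|s-m|+n|\hat v-v|,\qquad \rho=\mathrm E\min(1,\mathrm{err}).$$
If $S$ is obtained by rounding $(m,v)$, and $p\le n$, then $\rho=O(1/n)$.

Define $\pi_G(\theta|S)$ to be the density on the ball $n|\theta-s|^2<25L^2p$ that is proportional to
$$\pi(\theta)\exp\Big\{-\frac n2(\theta-s)^TJ(s)(\theta-s)+a^T\theta+\theta^TB\theta\Big\}. \tag{1}$$
Here $a\in\mathbb R^p$ and $B\in\mathcal Q$ are chosen so that the mean is $s$ and $\langle Q_j,\mathrm{Var}(\theta)\rangle=\hat v_j$ for each $j$. There is at most one such choice. If there is none, take $\pi_G$ to be the prior.

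Thus $\pi_G$ combines the prior with a Gaussian likelihood, and depends on the data only through $S$. For a Normal prior it is a Normal distribution restricted to a ball.

**Theorem 1.** *Assume (C4), with regularity defined by (C1)–(C3). There is a constant $C$, depending only on $L$, with the following property. For any summary $W$ of size at most $b$, and any measurable $f$ with values in $[0,1]$,*
$$\mathrm E\left|\int f(\theta,S,W)\{\pi(\theta|\mathbf y)-\pi_G(\theta|S)\}\,\mathrm d\theta\right|\le\mathcal E(b):=C\left\{\sqrt{\frac{b+p\log n}{n}}+\delta+\rho\right\}.$$

**Proof:** We move from $\pi_G$ to the posterior in $n$ steps. Each step inserts one observation and then restores the moments recorded in $S$. It changes the integral of $f$ by a sub-exponential amount with scale $1/n$ and mean $O(n^{-1}\sqrt{p/n})$. The total change therefore has tails of the form $e^{-cnt^2}$, which are light enough to allow $f$ to depend on $S$ and $W$. See Appendices A to C.

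Let $\mathcal F$ be any fixed family of at most $e^b$ functions with values in $[0,1]$. Taking $W$ to index the worst of them gives
$$\mathrm E\max_{f\in\mathcal F}\left|\int f(\theta)\{\pi(\theta|\mathbf y)-\pi_G(\theta|S)\}\,\mathrm d\theta\right|\le\mathcal E(b). \tag{2}$$
For fixed $\theta_0$, this is a Bernstein–von Mises theorem for $p\log n=o(n)$. It needs no convexity, symmetry or smoothness of the sets or functions in $\mathcal F$.

## 3 Optimality of Semi-automatic ABC

Suppose we accept a simulated data set when its value of $S$ equals the observed one. The ABC posterior is then $\pi(\theta|S)$. The next result identifies this posterior and compares it with every competitor of limited size.

**Theorem 2.** *Assume the conditions of Theorem 1, with $\theta_0$ drawn from the prior, and let $W$ have size at most $b$.*

*(i) We have*
$$\mathrm E\,d_{TV}\{\pi(\cdot|S,W),\pi_G(\cdot|S)\}\le\mathcal E(b),\qquad \mathrm E\,d_{TV}\{\pi(\cdot|S,W),\pi(\cdot|S)\}\le2\mathcal E(b).$$

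*(ii) For any decision rule based on $W$ there is a randomised rule based on $S$ whose Bayes risk is larger by at most $2\mathcal E(b)$. This holds for any action space, simultaneously for all losses with values in $[0,1]$.*

*(iii) Consider a loss with values in $[0,1]$ and at most $e^b$ actions. The action minimising expected loss under $\pi_G(\cdot|S)$ has Bayes risk within $2\mathcal E(b)$ of the best rule based on the full data.*

**Proof:** For (i), let $f$ indicate the set where $\pi(\theta|S,W)>\pi_G(\theta|S)$. Since $\pi(\cdot|S,W)=\mathrm E\{\pi(\cdot|\mathbf y)|S,W\}$, Theorem 1 gives the first bound. Applying this bound also with $W$ constant gives the second.

For (ii), simulate $W'$ from the conditional law of $W$ given $S$, and apply the rule to $W'$. By (i), the laws of $(\theta_0,W')$ and $(\theta_0,W)$ differ by at most $2\mathcal E(b)$ in total variation.

For (iii), apply (2) to the loss functions of the different actions. $\square$

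Fearnhead and Prangle's choice of summary is therefore not tied to quadratic loss. After adding $k$ further regression targets, one summary serves for estimation, testing and credible sets alike. When $\mathcal E(b)\to0$, nothing is gained by also matching all marginal variances, marginal quantiles, or any other statistics of total size $b$. Further effort is better spent on reducing the regression error $\rho$.

## 4 Examples

### 4.1 Simulators Driven by Covariates

Let $y=(x,z)$, where $x\in\mathbb R^d$ has independent sub-Gaussian coordinates with mean 0 and variance 1. Let $\theta=(\theta_1,\ldots,\theta_l)$, with $l$ fixed and $p=ld$, and suppose that
$$\log\pi(z|x,\theta)=\psi(z;x^T\theta_1,\ldots,x^T\theta_l).$$
Assume that the derivatives of $\psi$ of orders one to three, in its last $l$ arguments, are continuous and bounded uniformly in $z$.

This covers logistic, multinomial logit and Student-$t$ regression. It also covers models with intractable likelihoods. Add independent logistic or Student-$t$ random effects to the linear predictors, and generate $z$ from the results by *any* simulator. The derivatives of the random-effect density are bounded by a multiple of that density, and integration preserves this property. Hence $\psi$ has bounded derivatives.

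Take $\mathcal Y_0=\{|x|^2\le2d\}$, whose complement has probability at most $e^{-cd}$, and $\mathcal Q=\{A\otimes I_d:A\text{ symmetric}\}$. The likelihood bounds in (C1) are immediate.

If $M\perp\mathcal Q$ is symmetric, each of its $d\times d$ blocks $M_{ij}$ has trace zero. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) then gives $\|x^TM_{ij}x\|_q\le Cq\|M_{ij}\|_F$. Both quantities $X(\theta)$ in (C3) are combinations of these forms. The coefficients are bounded, and change by at most $C\sum_i|x^T(\theta_i-\tilde\theta_i)|$ between $\theta$ and $\tilde\theta$. Finally,
$$|u^T\nabla\langle Q_j,\nabla^2\ell_y\rangle|\le C\sqrt p\,\sum_i|x^Tu_i| .$$
So (C3) holds. What remains to be checked in a given model is smoothness of the prior, non-degenerate information and posterior contraction.

### 4.2 Logistic Regression and Sharpness

We now verify all the conditions in one model, and show that the restriction to size $o(n)$ cannot be relaxed.

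**Theorem 3.** *Consider logistic regression with $N(0,I)$ covariates, and with $\theta_0$ drawn from the prior $N(0,I/p)$. Take $Q_1=I/\sqrt p$, and let $S$ be $(m,v)$ rounded. Suppose that $p^2/n\to\infty$ and $p\log^2n/n\to0$.*

*(i) The conditions of Theorem 1 hold with $L$ fixed and $\delta\to0$. Hence $\mathcal E(b)\to0$ whenever $b/n\to0$.*

*(ii) If $b/n\to\infty$, there is a summary $W$ of size at most $b$ with*
$$\mathrm E\,d_{TV}\{\pi(\cdot|S,W),\pi(\cdot|S)\}\to1 .$$

*(iii) For every summary $W$ of size $o(n)$,*
$$\mathrm E\,d_{TV}\{\pi(\cdot|\mathbf y),\pi(\cdot|S,W)\}\to1 .$$

**Proof:** The summary in (ii) is a noisy block of the sample covariance matrix of the covariates. See Appendix D.

In this model no summary of size $o(n)$ is approximately sufficient. Yet, by Theorem 2(iii), the information missing from $S$ has no value in any bounded decision problem with $e^{o(n)}$ actions.

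## 5 Discussion

We have shown that posterior means remain the best summary statistics for ABC well beyond the range in which they are approximately sufficient. They are best for all bounded losses simultaneously, and the ABC posterior they give has the explicit form (1).

The results concern what a summary retains. They do not bound the number of simulations needed to make $\rho$ small, and they do not make rejection sampling cheap when $p$ is large. The conditions are also restrictive in two ways. Condition (C1) excludes unbounded scores, except through $\mathcal Y_0$. Condition (C3) excludes designs such as one-way layouts, in which each observation informs a single parameter.

We do not know whether the factor $\log n$ can be removed, or whether the $k$ variance statistics can be dropped.

## Appendix

### Appendix A: Preliminary Results

Throughout, $C$ and $c$ are positive constants depending only on $L$. Put
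$$\varepsilon=\sqrt{p/n},\qquad \eta_n=\sqrt{p\log n/n}.$$
Theorem 1 is trivial unless $\eta_n$, $\delta$ and $b/n$ are small. We therefore assume that they lie below any such constant that we need.

Fix a regular $\theta_0$, at which the observations are drawn. For a point $s$ with $|s-\theta_0|\le3L\varepsilon$, we work with $\xi=\sqrt n(\theta-s)$ on the ball $\Omega=\{|\xi|<5L\sqrt p\}$. Write $J=J(s)$ and
$$g_y(\xi)=\ell_y(s+\xi/\sqrt n),\qquad g_*(\xi)=-\frac{\xi^TJ\xi}{2n},\qquad T(\xi)=\big(\xi,\tfrac12\xi^TQ_1\xi,\ldots,\tfrac12\xi^TQ_k\xi\big).$$
For $B\in\mathcal Q$ we have $\|B\|_{\rm op}\le C\|B\|_F/\sqrt p$, so $|B\xi|\le C\|B\|_F$ on $\Omega$.

**Lemma 1.**

*(a) For unit vectors $u,u'$ and $q\ge2$, we have $\|u^T\nabla^2\ell_y(\theta)u'\|_q\le Cq$ and $\|\{u^T\nabla\ell_y(\theta)\}^2\|_q\le Cq$. This holds for $\theta$ and $y$ as in Section 2.1. In particular $J\preceq CI$.*

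*(b) For $\xi\in\Omega$, let $A=n\,\mathrm E\nabla^2(g_y-g_*)(\xi)$. Then $\|A\|_{\rm op}\le C\varepsilon$, and $|\langle M,A\rangle|\le C\varepsilon\|M\|_F$ for symmetric $M\perp\mathcal Q$.*

*(c) With probability at least $1-1/n$, for all $s$ as above and all $i\le n$,*
$$\sup_{\xi\in\Omega}\Big\|\sum_{j\le i}\nabla^2(g_{y_j}-g_*)(\xi)\Big\|_{\rm op}\le C\eta_n. \tag{3}$$

**Proof:** For (a), split $(uu'^T+u'u^T)/2$ into its parts orthogonal to and within $\mathcal Q$. The first part is covered by (C3). The second has coefficients at most $L/\sqrt p$. By (C1), the inner product of $Q_j$ with $\nabla^2\ell_y$ or $\nabla\ell_y\nabla\ell_y^T$ is at most $L^2\sqrt p$ in absolute value.

For (b), let $M$ be either a unit matrix orthogonal to $\mathcal Q$, or $Q_j/\sqrt p$. In both cases $X(\theta)=\langle M,\nabla^2\ell_y(\theta)\rangle$ is bounded by $C$ and is $C$-Lipschitz, for the norm $\|\cdot\|_2$. By (a) and the Cauchy–Schwarz inequality,
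$$\big|u^T\nabla_{\theta'}\mathrm E_{\theta'}X(s)\big|=\big|\mathrm E_{\theta'}\{X(s)\,u^T\nabla\ell_y(\theta')\}\big|\le C .$$
Hence $|\langle M,A\rangle|=|\mathrm E_{\theta_0}X(\theta)-\mathrm E_sX(s)|\le C\varepsilon$. The part of $A$ orthogonal to $\mathcal Q$ thus has Frobenius norm at most $C\varepsilon$, and the part within $\mathcal Q$ has operator norm at most $C\varepsilon$.

For (c), fix $\theta$, $u$ and $i$. By (a) and Bernstein's inequality, for $t\le1$,
$$\Pr\Big[\Big|\sum_{j\le i}u^T\{\nabla^2\ell_{y_j}(\theta)-\mathrm E\nabla^2\ell_y(\theta)\}u\Big|>nt\Big]\le2e^{-cnt^2}.$$
Take a union bound over $i$, a $1/4$-net of unit vectors, and an $n^{-L-3}$-net of the ball $|\theta-\theta_0|\le1/L$. There are at most $e^{Cp\log n}$ terms, so $t=C\eta_n$ suffices. The bound on third derivatives extends the result to all $\theta$ in the ball, and (b) gives (3). $\square$

Write $\mu(h)=\int h\,\mathrm d\mu$, and $\|h\|_\mu$ for the $L^2(\mu)$ norm, using the Euclidean or Frobenius norm for vectors and matrices.

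For $\eta\le1/(2L)$, call a probability measure $\mu$ on $\Omega$ *$\eta$-good* if $|\mu(\xi)|\le1$ and its density is proportional to $e^{-U}$, where $U\in C^2(\bar\Omega)$ and $\|\nabla^2U-J\|_{\rm op}\le\eta$ on $\Omega$. Then $\nabla^2U\succeq I/(2L)$ on a convex set. The inequality of Brascamp and Lieb (1976) gives the first of
$$\mathrm{Var}_\mu(h)\le2L\|\nabla h\|_\mu^2,\qquad \inf_{l\text{ affine}}\|h-l\|_\mu\le2L\|\nabla^2h\|_\mu, \tag{4}$$
and the second follows by applying the first twice.

Fix a smooth $\zeta:\Omega\to[0,1]$ with compact support, equal to 1 on $\Omega/2$, and with $|\nabla\zeta|\le1/\sqrt p$. A good measure has $\mu(|\xi|^2)\le3Lp$, so $\mu(\zeta^2)\ge1/2$ by Markov's inequality.

For $a\in\mathbb R^p$ and $B\in\mathcal Q$, put $V=\zeta\,(a+B\xi)$ and $\phi_{a,B}=V^T\nabla U-\mathrm{div}\,V$. Integration by parts gives $\mu(\phi_{a,B})=0$ and
$$\mu(h\phi_{a,B})=\mu(V^T\nabla h),\qquad \mu(\phi_{a,B}^2)=\mu\big[V^T\nabla^2U\,V+\mathrm{trace}\{(\nabla V)^2\}\big]\le C(|a|^2+\|B\|_F^2). \tag{5}$$

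**Lemma 2.** *If $\mu$ is good, then $\mu(\zeta|a+B\xi|^2)\ge c(|a|^2+\|B\|_F^2)$ for all $a$ and all $B\in\mathcal Q$. Also $cI\preceq\mathrm{Var}_\mu(T)\preceq CI$.*

**Proof:** Let $R^2=\mu(\zeta|a+B\xi|^2)$, and let $B_i$ be the $i$th column of $B$. Apply (5) to $\phi_{B_i,0}$ with $h=\zeta\,(a+B\xi)_i$, and sum over $i$. This gives
$$\big|\,\|B\|_F^2\,\mu(\zeta^2)+\mu\{\zeta\,\nabla\zeta^TB(a+B\xi)\}\big|\le CR\|B\|_F .$$
The second term on the left is also at most $CR\|B\|_F$ in absolute value. So $\|B\|_F\le CR$, and the triangle inequality gives $|a|\le CR$.

Now take $h=a^T\xi+\frac12\xi^TB\xi$. By (5),
$$R^2=\mathrm{Cov}_\mu(h,\phi_{a,B})\le CR\,\mathrm{Var}_\mu(h)^{1/2},$$
which gives the lower bound on $\mathrm{Var}_\mu(T)$. The upper bound follows from (4). $\square$

**Lemma 3.** *There are constants $\eta_0>0$ and $C_0\ge1$, with $C_0\eta_0\le1/(2L)$, for which the following holds when $\eta\le\eta_0$. Let $\mu$ be $\eta$-good, and let $h\in C^2(\bar\Omega)$ satisfy $\|\nabla^2h\|_{\rm op}\le\eta$. Let $\tau$ have its first $p$ coordinates equal to zero, with $|\tau-\mu(T)|\le\eta$.*

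*Then there is a unique $\lambda$ such that $\mu'\propto e^{h+\lambda^TT}\mu$ has $\mu'(T)=\tau$. The measure $\mu'$ is $C_0\eta$-good, and*
$$|\lambda|+d_{TV}(\mu,\mu')\le C\{|\tau-\mu(T)|+\sup|\nabla h|\}.$$

**Proof:** Uniqueness follows from strict convexity of the log normalising constant. For existence, let $\mu_t\propto e^{th+\lambda_t^TT}\mu$, where $\lambda_0=0$ and
$$\dot\lambda_t=\mathrm{Var}_{\mu_t}(T)^{-1}\{\tau-\mu(T)-\mathrm{Cov}_{\mu_t}(T,h)\}.$$
Then $\mu_t(T)=(1-t)\mu(T)+t\tau$. While $\mu_t$ is good, Lemma 2 and (4) give
$$|\dot\lambda_t|\le C\{|\tau-\mu(T)|+\sup|\nabla h|\}.$$

Subtracting an affine function from $h$ in the formula for $\dot\lambda_t$ changes only its first $p$ coordinates. By the second part of (4), the last $k$ coordinates are therefore at most $C\sqrt p\,\eta$. Hence $\|\nabla^2(\lambda_t^TT)\|_{\rm op}\le C\eta$. For small $\eta_0$ the solution thus extends to $t=1$, and remains $C_0\eta$-good.

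The total variation bound follows by integrating $\frac{\mathrm d}{\mathrm dt}\mu_t(f)=\mathrm{Cov}_{\mu_t}(f,h+\dot\lambda_t^TT)$. $\square$

### Appendix B: The Effect of One Observation

Let $\mu$ be a non-random $\eta_0$-good measure with mean zero. For $g=g_y$ or $g=g_*$, let $\mu^g$ be the measure given by Lemma 3 with $h=g$ and $\tau=\mu(T)$. The lemma applies because $\|\nabla^2g\|_{\rm op}\le C\varepsilon^2$.

**Lemma 4.** *For any non-random $f$ with $\|f\|_\mu\le1$, and any $q\ge2$,*
$$\|\mu^{g_y}(f)-\mu^{g_*}(f)\|_q\le\frac{Cq}n,\qquad \big|\mathrm E\,\mu^{g_y}(f)-\mu^{g_*}(f)\big|\le\frac{C\varepsilon}n .$$

**Proof:** Fix $q$ and put $\alpha=q/n$. Put $\omega=\varepsilon$ if $q=2$, and $\omega=1$ otherwise. Below, $u$ is any unit vector, $M$ is any symmetric unit matrix orthogonal to $\mathcal Q$, and $D,D'$ are any differences of the form $\nabla g(\xi)-\nabla g(\xi')$.

Both choices of $g$ satisfy
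$$|\nabla g|\le C\varepsilon,\qquad|\langle Q_j,\nabla^2g\rangle|\le C\sqrt p/n, \tag{6}$$
$$\|\langle M,\nabla^2g\rangle\|_q\le C\alpha,\qquad\big\||\nabla^2g\,u|\big\|_q\le C\sqrt p\,\alpha,\qquad\|u^T\nabla\langle Q_j,\nabla^2g\rangle\|_q\le C\varepsilon\alpha, \tag{7}$$
$$\|D^TMD'\|_q\le C\omega\alpha,\qquad\|(u^TD)^2\|_q\le C\omega\alpha. \tag{8}$$
For $g_y$ these follow from (C1), (C3) and Lemma 1(a). When $q=2$, the first part of (8) uses the Lipschitz condition in (C3). The second part uses $\|u^TD\|_4\le C\sqrt p/n$, obtained by integrating the Hessian along a segment. For $g_*$ the bounds follow from $J\preceq CI$ and $|\langle M,J\rangle|\le2L$.

We use two consequences of the Cauchy–Schwarz and Minkowski inequalities.

* *Averaging.* If a random function $\psi$ always has $\|\psi\|_\mu\le A$, and $\|Z(\xi)\|_q\le h(\xi)$ for each $\xi$, then $\|\mu(\psi Z)\|_q\le A\|h\|_\mu$. No independence is needed, and the same holds for $\mu\otimes\mu$.
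* *Summing over rows.* Let $Z$ be a random vector and $N$ a fixed matrix. If $\|u^TZ\|_q\le A$ for all $u$, then $\||NZ|\|_q\le A\|N\|_F$. If $\|(u^TZ)^2\|_q\le A$ for all $u$, then $\||NZ|^2\|_q\le A\|N\|_F^2$.

Write $\mu^g=e^r\mu$, where $r=g+a^T\xi+\frac12\xi^TB\xi+\text{constant}$. By Lemma 3 and (6), and by (4) applied to $e^r$, we always have
$$\|B\|_F\le C\varepsilon,\qquad|\nabla r|\le C\varepsilon,\qquad\|e^r-1\|_\mu\le C\varepsilon. \tag{9}$$
Define
$$\Delta(f)=\mu^g(f)-\mu(f),\qquad\beta=\sup_{\|f\|_\mu\le1}\|\Delta(f)\|_q,\qquad\gamma=\omega\alpha+\varepsilon\beta .$$
By (9), $\beta$ is finite. We will bound it in terms of itself.

*Step 1: the gradient of $r$.* We show that, for each $\xi$,
$$\big\|\,\|B\|_F^2\big\|_q+\|(u^T\nabla r)^2\|_q+\|\nabla r^TM\nabla r\|_q\le C\gamma. \tag{10}$$
Let $\nu\propto\zeta\mu^g$, which has density at most $2e^r$ with respect to $\mu$. Decompose $\nabla r=x+F+z$, where
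$$x=\nu(\nabla r),\qquad F=\nabla g-\nu(\nabla g),\qquad z=B\{\xi-\nu(\xi)\}.$$
Averaging (8) gives
$$\|(u^TF)^2\|_q\le C\omega\alpha,\qquad\|F^TMF\|_q\le C\omega\alpha. \tag{11}$$
For fixed $a'$ and $B'\in\mathcal Q$, equation (5) with $h=e^r$ gives
$$\nu\{(a'+B'\xi)^T\nabla r\}=\Delta(\phi_{a',B'})/\mu^g(\zeta).$$
The functions $\phi_{a',B'}$ are non-random, so
$$\|u^Tx\|_q\le C\beta,\qquad\|\nu(\xi^TQ_j\nabla r)\|_q\le C\beta. \tag{12}$$

By Lemma 2 for $\mu^g$, and since $\nu(z)=0$,
$$c\|B\|_F^2\le\nu(|z|^2)=\nu(\xi^TBz)\le\|B\|_F\sum_j|\nu(\xi^TQ_jz)| .$$
Substituting $z=\nabla r-x-F$ gives $\|B\|_F\le Z_1+Z_2$, where
$$Z_1=C\sum_j|\nu\{\xi^TQ_j(\nabla r-x)\}|,\qquad Z_2=C\sum_j|\nu(\xi^TQ_jF)| .$$
Since $|Q_j\xi|\le C$, averaging and (12) give $\|Z_1\|_q\le C\beta$. Jensen's inequality, averaging and (11) give $\|Z_2^2\|_q\le C\omega\alpha$. By (9),
$$\|B\|_F^2\le2\|B\|_FZ_1+Z_2^2\le C\varepsilon Z_1+Z_2^2,$$
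which bounds the first term of (10).

The second term is bounded using (11), (12), $|z|\le C\|B\|_F$ and $(u^Tx)^2\le C\varepsilon|u^Tx|$. For the third, expand
$$\nabla r^TM\nabla r=F^TMF+(2F+z)^TMz+(2\nabla r-x)^TMx .$$
This is at most $|F^TMF|+|MF|^2+2|z|^2+C\varepsilon|Mx|$ in absolute value. Summing over rows in (11) and (12) completes the proof of (10).

*Step 2: an identity for $\Delta(f)$.* Since $\mu^g(T)=\mu(T)$, we may replace $f$ by its projection orthogonal to $1$ and $T$ in $L^2(\mu)$. Then $\Delta(f)=\mu(fe^r)$.

By (4), $|\mu(fh)|\le2L\|\nabla^2h\|_\mu$ for all $h\in C^2(\bar\Omega)$. The Riesz representation theorem gives a symmetric matrix field $N(\xi)$ with
$$\mu(fh)=\mu\langle N,\nabla^2h\rangle,\qquad\|N\|_\mu\le2L .$$
Write $N=N_0+\sum_jt_jQ_j$, with $N_0(\xi)\perp\mathcal Q$. Taking $h=\frac12\xi^TQ_j\xi$ shows that $\mu(t_j)=0$. The same argument, now using the first part of (4), gives vector fields $u_j$ with
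$$\mu(t_jh)=\mu(u_j^T\nabla h)\quad\text{for }h\in C^1(\bar\Omega),\qquad\|u_j\|_\mu\le C .$$
The fields $N_0$ and $u_j$ depend only on $\mu$ and $f$, and not on $g$.

Now $\nabla^2e^r=e^r(\nabla^2g+B+\nabla r\nabla r^T)$. Put $\chi_j=\langle Q_j,\nabla^2g+B\rangle+\nabla r^TQ_j\nabla r$. Then
$$\Delta(f)=\mu\big[e^r\{\langle N_0,\nabla^2g\rangle+\nabla r^TN_0\nabla r\}\big]+\sum_j\mu\big[e^ru_j^T(\chi_j\nabla r+\nabla\chi_j)\big], \tag{13}$$
where
$$\nabla\chi_j=\nabla\langle Q_j,\nabla^2g\rangle+2(\nabla^2g+B)Q_j\nabla r .$$

*Step 3: closing the bound.* By (6) and (9), we have $|Q_j\nabla r|\le C/\sqrt n$ and $\chi_j^2\le C\varepsilon^2/n+2\|B\|_F^2$. For a unit vector $u$,
$$|u^T(\chi_j\nabla r+\nabla\chi_j)|\le\chi_j^2+(u^T\nabla r)^2+|u^T\nabla\langle Q_j,\nabla^2g\rangle|+\frac{C|\nabla^2g\,u|}{\sqrt n}+\|B\|_F^2+|Q_j\nabla r|^2 .$$
By (7) and (10), each term on the right has $\|\cdot\|_q$ norm at most $C\gamma$. For the last term we sum over rows.

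Apply averaging to each part of (13). By (7) and (9), replacing $e^r$ by 1 in the first term costs at most $C\varepsilon\alpha$. We obtain
$$\big\|\Delta(f)-\mu\langle N_0,\nabla^2g\rangle\big\|_q\le C\gamma. \tag{14}$$
Since $\|\mu\langle N_0,\nabla^2g\rangle\|_q\le C\alpha$, taking the supremum over $f$ gives $\beta\le C\alpha+C\varepsilon\beta$. As $\varepsilon$ is small, $\beta\le C\alpha$. This holds for both choices of $g$, which proves the first claim.

For $q=2$ we now have $\gamma\le C\varepsilon/n$. Subtract the expansions (14) for $g_y$ and $g_*$, and take expectations. By Lemma 1(b),
$$|\mu\langle N_0,\mathrm E\nabla^2(g_y-g_*)\rangle|\le C\varepsilon/n,$$
which proves the second claim. $\square$

### Appendix C: Proof of Theorem 1

Fix a regular $\theta_0$. Call a possible value $\sigma=(s,\hat v)$ of $S$ *admissible* if $|s-\theta_0|\le3L\varepsilon$ and the density (1) exists and is $(\eta_0/C_0)$-good in the coordinates $\xi$. By (4), we then have $|\hat v|\le C$. So there are at most $e^{Cp\log n}$ admissible values.

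*A fixed value and a fixed function.* Fix an admissible $\sigma$ and a function $f$ with values in $[0,1]$. Put $\tau=(0,n\hat v/2)$. Define measures on $\Omega$ by
$$\mu_i\propto\pi\exp\Big\{\sum_{j\le i}g_{y_j}+(n-i)g_*+\lambda^TT\Big\},\qquad \mu_i^-\propto\pi\exp\Big\{\sum_{j<i}g_{y_j}+(n-i)g_*+\lambda^TT\Big\}.$$
Here $\pi$ is the prior, and in each case $\lambda$ is chosen, if possible, so that $T$ has mean $\tau$. Thus $\mu_0=\pi_G(\cdot|\sigma)$.

Let $G_i$ be the event that (3) holds for this $s$ and the first $i-1$ observations. On $G_i$, apply Lemma 3 to $\mu_0$ with $h=\sum_{j<i}(g_{y_j}-g_*)-g_*$. This shows that $\mu_i^-$ exists and is $\eta_0$-good. By uniqueness,
$$\mu_i=(\mu_i^-)^{g_{y_i}},\qquad\mu_{i-1}=(\mu_i^-)^{g_*}.$$

Put $\Delta_i=\mu_i(f)-\mu_{i-1}(f)$ on $G_i$, and $\Delta_i=0$ otherwise. Both $G_i$ and $\mu_i^-$ depend only on $y_1,\ldots,y_{i-1}$, so Lemma 4 applies conditionally on these. Expanding the exponential gives, for $|t|\le cn$,
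$$\mathrm E(e^{t\Delta_i}|y_1,\ldots,y_{i-1})\le\exp(C|t|\varepsilon/n+Ct^2/n^2).$$
Hence $Z(\sigma,f)=\sum_i\Delta_i$ satisfies
$$\mathrm E\,e^{t|Z(\sigma,f)|}\le2\exp(Ct\varepsilon+Ct^2/n),\qquad0\le t\le cn. \tag{15}$$

*Dependence on the summaries.* Now let $f$ be as in the theorem, and put
$$\Phi(\mathbf y,w)=\max_{\sigma\text{ admissible}}|Z\{\sigma,f(\cdot,\sigma,w)\}| .$$
Set $\Phi=0$ if $\theta_0$ is not regular or no value is admissible.

The Donsker–Varadhan inequality states that $P(h)\le\mathrm{KL}(P\|P')+\log P'(e^h)$. Apply it given $\theta_0$, with $h=t\Phi$, with $P$ the joint law of $(\mathbf y,W)$, and with $P'$ the product of its marginals. Bound the exponential of the maximum by a sum, use (15), and average over $\theta_0$. This gives
$$t\,\mathrm E\,\Phi(\mathbf y,W)\le b+Cp\log n+Ct\varepsilon+Ct^2/n .$$
Taking $t=\sqrt{n(b+p\log n)}$, we obtain
$$\mathrm E\,\Phi(\mathbf y,W)\le C\sqrt{(b+p\log n)/n}. \tag{16}$$

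*Comparison with the posterior.* Suppose that the events in (C4) and Lemma 1(c) occur, and that $\mathrm{err}\le c$ for a small constant $c$. This fails with probability at most $\delta+1/n+\rho/c$.

By (C4), $|m-\theta_0|\le2L\varepsilon$, so the realised $s$ satisfies $|s-\theta_0|\le3L\varepsilon$. Let $\tilde\mu$ be the posterior restricted to the corresponding ball $\Omega$. Outside $\Omega$ we have
$$n|\theta-\theta_0|^2>L^2p,\qquad 1+|T-\tilde\mu(T)|\le Cn|\theta-\theta_0|^2 .$$
Also, the posterior mean of $T$ is within $C\,\mathrm{err}$ of $\tau$. Therefore
$$d_{TV}\{\pi(\cdot|\mathbf y),\tilde\mu\}\le\delta,\qquad|\tilde\mu(T)-\tau|\le C(\mathrm{err}+\delta).$$
By (3) and (C1), $\tilde\mu$ is $(\eta_0/C_0^2)$-good.

We apply Lemma 3 to $\tilde\mu$ twice. With $h=\sum_j(g_*-g_{y_j})$, it shows that $S$ is admissible. With $h=0$, it shows that $d_{TV}(\tilde\mu,\mu_n)\le C(\mathrm{err}+\delta)$. Every $G_i$ occurs, so the sum defining $Z$ telescopes to $\mu_n(f)-\mu_0(f)$. Thus
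$$\left|\int f(\theta,S,W)\{\pi(\theta|\mathbf y)-\pi_G(\theta|S)\}\,\mathrm d\theta\right|\le\Phi(\mathbf y,W)+C(\mathrm{err}+\delta).$$
Off this event the left-hand side is at most 1. Taking expectations and using (16) proves the theorem. $\square$

### Appendix D: Proof of Theorem 3

Let $\psi(t)=e^t/(1+e^t)^2$. In the coordinates $\xi$, the negative log-posterior $U$ has Hessian
$$H=\frac1n\sum_i\psi(x_i^T\theta)x_ix_i^T+\frac pnI .$$
With probability tending to 1, we have $|\theta_0|\le2$ and $|x_i|^2\le2p$ for every $i$. On this event $(p/n)I\preceq H\preceq CpI$ everywhere.

*Part (i).* Section 4.1 gives (C1) and (C3). For $|\theta|\le3$ and large $p$ we have $2\lambda I\preceq J(\theta)\preceq I$, for an absolute constant $\lambda>0$. So every $\theta_0$ with $|\theta_0|\le2$ is regular, for any sufficiently large fixed $L$.

To verify (C4), centre $\xi$ at $\theta_0$. In this paragraph and the next, $C$ is an absolute constant. The scores are centred and sub-Gaussian, so a net argument gives $|\nabla U(0)|\le C\sqrt p$ with probability tending to 1. Lemma 1 does not use (C4), and its part (c) gives $\lambda I\preceq H\preceq2I$ for $|\xi|\le L\sqrt p$.

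For large $L$, convexity then gives
$$U(\xi)-U(0)\ge\tfrac14\lambda L\sqrt p\,|\xi|\qquad\text{for }|\xi|\ge L\sqrt p .$$
Integrating over $|\xi|\le\sqrt p$ shows that $\int e^{U(0)-U}\ge e^{-Cp}$. If $\lambda L\ge8$, the integral in (C4) is therefore at most
$$e^{Cp-\lambda L^2p/8}\int|\xi|^2e^{-\sqrt p|\xi|}\,\mathrm d\xi\le e^{C'p-\lambda L^2p/8}.$$
This is at most $e^{-p}$ for large $L$, which proves (i).

*Part (ii).* Put $r=\min(\lfloor b/p\rfloor,\lfloor p/2\rfloor)$ and $N=r(p-r)$. Then $r\to\infty$, $N/n\to\infty$ and $N\le b$. Let $W$ be the symmetric matrix with entries
$$W_{jl}=W_{lj}=n^{-1/2}\sum_ix_{ij}x_{il}+Z_{jl},\qquad j\le r<l,$$
and zeros elsewhere, where the $Z_{jl}$ are independent standard Normal variables. Each of the $N$ sums has variance 1, so $W$ has size at most $\frac N2\log2\le b$. Also $W$ has trace zero and rank at most $2r$, and
$$\|W\|_F=O_P(\sqrt N)=o_P(N/\sqrt n).$$

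Centre $\xi$ at $s$. Let $\Sigma$ be the posterior variance of $\xi$, and let $\bar H$ be the posterior mean of $H$. The Cramér–Rao and Brascamp–Lieb inequalities give
$$\bar H^{-1}\preceq\Sigma\preceq\mathrm E(H^{-1}|\mathbf y).$$
With probability tending to 1, we have $\|H-J\|_{\rm op}\le C\eta_n$ on $\Omega$, and the posterior mass outside $\Omega$ is at most $e^{-p}$. Expanding both inverses about $J$ gives
$$\|\Sigma-2J^{-1}+J^{-1}\bar HJ^{-1}\|_{\rm op}\le C\eta_n^2 .$$
By rotational symmetry, $J^{-1}$ equals $\kappa I$ plus a bounded matrix of rank at most one, with $c\le\kappa\le C$. Therefore
$$\langle W,\Sigma\rangle=-\kappa^2\langle W,\bar H\rangle+O_P\{(1+\eta_n^2\sqrt r)\sqrt N\}.$$
The error is $o_P(N/\sqrt n)$, because $\eta_n^2\sqrt{rn/N}\le C\sqrt{p/n}\,\log n\to0$.

Let $\bar\psi_i\in[0,1/4]$ be the posterior mean of $\psi(x_i^T\theta)$, so that
$$\langle W,\bar H\rangle=\frac1n\sum_i\bar\psi_i\,x_i^TWx_i .$$
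Since $\mathrm{trace}(\bar H)\ge cp$, we have $n^{-1}\sum_i\bar\psi_i\ge c$. Split $x_i$ into its first $r$ coordinates $x_i'$ and the rest $x_i''$. Separating the contribution of $x_i$ to $W$ gives
$$x_i^TWx_i=2n^{-1/2}|x_i'|^2|x_i''|^2+R_i,\qquad\mathrm ER_i^2\le8N .$$
Moreover $|x_i'|^2|x_i''|^2/N\to1$ in $L^1$. It follows that, for some $c_1>0$ and with probability tending to 1,
$$\langle W,\Sigma\rangle\le-c_1N/\sqrt n .$$

By (4), the form $\xi^TW\xi$ has standard deviation $O_P(\sqrt N)$ under both $\tilde\mu$ and $\pi_G(\cdot|S)$. Its mean under $\tilde\mu$ is $\langle W,\Sigma\rangle+O_P(\sqrt N)$.

By uniqueness, $\pi_G(\cdot|S)$ is invariant under rotations that fix $s$. Its variance matrix in the coordinates $\xi$ is thus a multiple of $I$ plus a bounded matrix of rank at most one. So the mean of $\xi^TW\xi$ under $\pi_G$ is $O_P(\sqrt N)$.

By Chebyshev's inequality, the set
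$$\mathcal A=\{\theta:\xi^TW\xi<-c_1N/(2\sqrt n)\}$$
satisfies $\pi(\mathcal A|\mathbf y)\to1$ and $\pi_G(\mathcal A|S)\to0$ in probability. It depends only on $(S,W)$, so also $\pi(\mathcal A|S,W)\to1$. Theorem 2(i), with a constant summary, gives $\mathrm E\,d_{TV}\{\pi(\cdot|S),\pi_G(\cdot|S)\}\to0$. This proves (ii).

*Part (iii).* The same set $\mathcal A$, constructed with $b=p^2$, shows that
$$\mathrm E\,d_{TV}\{\pi(\cdot|\mathbf y),\pi_G(\cdot|S)\}\to1 .$$
The result follows from Theorem 2(i) and the triangle inequality. $\square$
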